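# Theory for the Second-Harmonic Response of Crystalline Metals: Polarization Dependence as a Surface-Independent Fingerprint of the Fermi Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the polarization dependence of second-harmonic generation (SHG) from the (001) face of a cubic tight-binding metal, including screening and bulk currents. The band dispersion and the finite-range surface Hamiltonian are left general. The Rudnick–Stern parameters $b$ and $d$ each split into a Fermi-surface average and a surface term. If electrons at the Fermi level have a single reflection channel, the surface terms cancel from $b+d$ at low frequency. This measurable sum is then an explicit bulk property, whatever the state of the surface. With several channels the tangential response acquires an extra power of $1/\omega$, governed by surface friction. A pure $s$ band can give any ratio of the yields for $s$- and $p$-polarized input.

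## I. Introduction

The polarization dependence of SHG is a common probe of metal surfaces. Let $I_\varphi(p\text{-SH})$ and $I_\varphi(s\text{-SH})$ be the two polarized yields for incident polarization angle $\varphi$. We write $I_p$ for $\varphi=0$ and $I_s$ for $\varphi=90^\circ$. Hübner, Bennemann and Böhmer [1] argued from atomic matrix elements that $I_s(p\text{-SH})/I_p(p\text{-SH})$ tends to zero for $s$ electrons and is of order unity for $d$ electrons. They also read the departure of $\chi_{zxx}/\chi_{xzx}$ from one as a sign of localization. Their estimate leaves out surface screening and bulk currents.

Both effects enter the theory of Rudnick and Stern [2], which uses three parameters $a,b,d$. For jellium $b=-1$ and $d=1$ [3], while $a$ follows from density-functional theory [4]. Oscillator models add bound electrons [5], and lattice effects have been computed for particular surfaces [6]. We know of no formulas for $b$ and $d$ that cover general dispersions and surfaces. Moreover, the bulk and surface parts of $d$ cannot be measured separately [7], so $I_s(p\text{-SH})$ alone mixes the two.

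Here we obtain such formulas and find a combination from which the surface drops out. For angle of incidence $\theta$, incident amplitude $E_0$ and $|\omega|\ll\omega_p\cos\theta$,

$$
\begin{aligned}
I_\varphi(p\text{-SH})&=I_0\left|d\cos^2\theta\sin^2\varphi+(d-2b+\zeta+\tilde a\sin^2\theta)\cos^2\varphi\right|^2,\\
I_\varphi(s\text{-SH})&=I_0\left|b\cos^2\theta\sin2\varphi\right|^2 .
\end{aligned}\tag{1}
$$

Here $I_0=|4e\omega E_0^2\tan\theta/(mc\,\omega_p^2)|^2$, and $\tilde a$ is a dimensionless measure of $\chi_{zzz}$, which we do not compute. The bands $\varepsilon_\nu$, with velocities $v_\alpha$ and second derivatives $\varepsilon_{\alpha\beta}$, enter through

$$
D=\langle v_z^2\rangle,\quad M_0=\langle v_x^2\varepsilon_{xx}\rangle,\quad M_1=\langle v_z^2\varepsilon_{yy}\rangle,\quad M_2=\langle v_yv_z\varepsilon_{yz}\rangle,\tag{2}
$$

where $\langle\cdots\rangle=2\sum_\nu\int\frac{d^3k}{(2\pi)^3}\,\delta(\varepsilon_\nu-\varepsilon_F)\cdots$. We find $\zeta=m(M_0-M_1-2M_2)/D$ and

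$$
\frac dm=\frac{M_1+2M_2}{D}+S(\omega,\omega),\qquad
-\frac bm=\frac{M_1+M_2/2}{D}+S(\omega,-2\omega).\tag{3}
$$

The surface term $S$ behaves as follows.

**(a)** For an ideally terminated crystal, $S=0$ at all frequencies.

**(b)** Suppose there is at most one reflection channel at each parallel momentum. Then $S(\omega,\omega)$ and $S(\omega,-2\omega)$ have the same real limit $S_0$ as $\omega\to0$. Hence, independently of the surface,

$$
b+d\;\longrightarrow\;\frac{3m}{2}\,\frac{\langle v_yv_z\varepsilon_{yz}\rangle}{\langle v_z^2\rangle}.\tag{4}
$$

**(c)** With several channels, and a screened potential restricted to finitely many layers,

$$
\omega b\;\longrightarrow\;\frac{im}{2}\,\frac{\partial\Gamma}{\partial\sigma},\qquad \omega d\;\longrightarrow\;0 .\tag{5}
$$

Here $\Gamma$ is the surface friction of Eq. (20), and $\sigma$ is the excess number of electrons per unit area.

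Statements (b) and (c) use two conditions, (R) and (L), given below.

The closest precedent for (b) is the antisymmetry of the nonlinear Hall tensor [8], which gives the analogue of $b=-d$ for a thin film. That argument does not cover a half-space, where the spectrum is gapless and particles flow in from the bulk. Equations (4) and (5) show two ways in which $b=-d$ then fails.

Section II contains the derivation. Section III gives explicit examples and the limits of the theory.

## II. Theory

We use Gaussian units with $\hbar=1$, electron charge $-e$ and zero temperature. The crystal fills $z>0$, with layers $l=1,2,\dots$ of spacing $h$. The plane of incidence is $xz$, and $x,y$ are cube axes.

The bands are $\varepsilon_\nu=F_\nu(\mathbf k,\cos k_zh)$, smooth in $\mathbf k=(k_x,k_y)$ and polynomial in the second argument. The mean-field Hamiltonian is

$$
H(\mathbf k)=H_0(\mathbf k)+W(\mathbf k),\qquad H_0=\bigoplus_\nu F_\nu(\mathbf k,K),\qquad K_{ll'}=\tfrac12\delta_{|l-l'|,1}.\tag{6}
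$$

The surface term $W$ is any smooth Hermitian matrix on finitely many layers with $C_{4v}$ and time-reversal symmetry. It may contain potential shifts, altered hoppings and $s$–$d$ mixing. The ideal surface is $W=0$.

Light couples through layer potentials and through the momentum shift $\mathbf p=e\mathbf E/i\omega$. Screening is treated in the time-dependent Hartree approximation. Bulk interband matrix elements are omitted, so the refractive index is given by $n^2(\omega)=1-\omega_p^2/\omega^2$ with $\omega_p^2=4\pi e^2D$.

We take $\omega=|\omega|e^{i\vartheta}$ with $0<\vartheta<\pi$ fixed, where small $\vartheta$ means weak damping. As in the usual definition of $b$ and $d$, we work to leading order in the ratio of the ballistic length $v_F/\mathrm{Im}\,\omega$ to the skin depth.

Let $G(\eta)=(\eta-H)^{-1}$ and $G^0(\eta)=(\eta-H_0)^{-1}$. A *channel* at $\mathbf k$ is a solution $(\nu,\xi)$ of $F_\nu(\mathbf k,\xi)=\varepsilon_F$ with $-1\le\xi\le1$. The two conditions are:

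**(R)** All channels are simple roots. Wherever a channel exists, $\det[1-G^0(\varepsilon_F+i0)W]\ne0$, which excludes a bound state or threshold resonance at $\varepsilon_F$. At other $\mathbf k$, nondegenerate surface bands may cross $\varepsilon_F$.

**(L)** Linear screening has a static limit. Let $u_l(\omega)$ be the self-consistent potential energy in layer $l$ per unit $\sigma$. With a suitable additive constant and some $\epsilon>0$,

$$
|u^0_l|\le Cl^{-\epsilon},\qquad |u_l(\omega)-u_l^0|\le C|\omega|^\epsilon(1+|\omega|l),\tag{7}
$$

where $u^0$ is real. This allows for Friedel tails, a ballistic correction, and the bulk field of order $\omega^2$. It is the usual adiabatic limit of linear screening [4], which we assume and do not prove.

### Three-wave form of the yield

Let $\mathbf P^{(12)}$ be the unscreened polarization bilinear in two self-consistent linear waves. For a third wave with $\omega_3=-\omega_1-\omega_2$, define

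$$
T(1,2,3)=-\int dz\,\mathbf P^{(12)}\cdot\mathbf E_3 .
$$

By reciprocity, the reflected amplitude is $-2\pi i\omega\,T(\text{in},\text{in},\text{out})/(c\cos\theta)$. Here "out" is the screened field of a unit wave sent in from the detector, and it accounts for screening at $2\omega$ [4,9].

$T$ is symmetric under permutations of the three waves [10]. For our complex frequencies this follows by shifting the integration variable and cycling the trace in contour formulas such as Eq. (13).

Both $b$ and $d$ involve two $s$ waves, labelled 1 and 2, and one $p$ wave, labelled 3:

- (i) $s$ in, $p$ out: $(\omega_1,\omega_2,\omega_3)=(\omega,\omega,-2\omega)$.
- (ii) mixed in, $s$ out: $(\omega_1,\omega_2,\omega_3)=(\omega,-2\omega,\omega)$.

We therefore need only the response to two $s$ waves. These induce no first-order layer charge, by the mirror symmetry $y\to-y$.

In the bulk each wave varies as $e^{iq_jx-\kappa_jz}$ with $q_j=\omega_j\sin\theta/c$. The $p$ wave is transverse, so $iq_3p_{3x}=\kappa_3p_{3z}$. Its particle current $Dp_{3z}$ deposits $\sigma_3=Dp_{3z}/i\omega_3$ at the surface. With all amplitudes taken at $z=0$, the parameters are defined by

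$$
T_{\rm(i)}=\frac dm\,p_1p_2\sigma_3,\qquad T_{\rm(ii)}=-\frac bm\,p_1p_2\sigma_3 .\tag{8}
$$

In the convention of Ref. [1], the effective tensor elements are then

$$
\chi_{zxx}=\frac{e\,d\,[1-n^{-2}(2\omega)]}{8\pi m\omega^2},\qquad
\chi_{xzx}=\frac{e\,b\,[n^2(\omega)-1]}{16\pi m\omega^2}.\tag{9}
$$

### Bulk term

To first order in gradients, the distribution of canonical momenta obeys the collisionless kinetic equation [11] with Hamiltonian $\varepsilon(\mathbf k_3+\mathbf p(\mathbf r,t))$. Here $\mathbf k_3=(\mathbf k,k_z)$. This gives

$$
\partial_t\,\delta f=-\delta(\varepsilon-\varepsilon_F)\,v_\alpha\nabla_\alpha\varepsilon(\mathbf k_3+\mathbf p).
$$

We expand this equation and the particle current $\int f\,\mathbf v(\mathbf k_3+\mathbf p)$ to second order in $\mathbf p$. The second-order term without gradients vanishes by inversion symmetry. With $M_{\alpha\beta,\alpha'\beta'}=\langle v_\alpha v_\beta\varepsilon_{\alpha'\beta'}\rangle$, the remainder is

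$$
J^{(12)}_\beta=M_{\alpha\beta,\alpha'\beta'}\frac{\nabla_\alpha(p_{1\alpha'}p_{2\beta'})}{i(\omega_1+\omega_2)}
+M_{\alpha\alpha',\beta\beta'}\left[\frac{p_{2\beta'}\nabla_\alpha p_{1\alpha'}}{i\omega_1}+(1\leftrightarrow2)\right].\tag{10}
$$

For two $s$ waves, cubic symmetry reduces the two coefficients to $M_1$ and $M_2$. Transversality gives

$$
\mathbf p_3\cdot\nabla p_j=p_jp_{3z}\left(\kappa_3\,\omega_j/\omega_3-\kappa_j\right).
$$

Integrating $\mathbf J^{(12)}\cdot\mathbf p_3$ over $z$ yields

$$
T_{\rm bulk}=p_1p_2\sigma_3\,\frac{M_1+\gamma M_2}{D},\qquad
\gamma=\frac{2\kappa_3-\kappa_1\omega_3/\omega_1-\kappa_2\omega_3/\omega_2}{\kappa_1+\kappa_2+\kappa_3}.\tag{11}
$$

In case (i), $\kappa_1=\kappa_2$ and $\gamma=2$. In case (ii), $\kappa_1=\kappa_3$ and $\gamma=\frac12$. Both values are independent of the refractive indices.

Case (ii) can be checked for the ideal surface without permutation symmetry. Let $\mathcal W$ be the surface excess of $\int\varepsilon_{yy}f$. It is fed by the bulk flux $M_1p_z$, so $\mathcal W=M_1p_z/i\omega$. The bulk flux of $v_y$ is $(M_1+M_2)p_yp_z$. The tangential sheet current therefore obeys

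$$
\partial_tJ=\dot p_y\mathcal W-(M_1+M_2)p_yp_z .
$$

Its solution $J=(M_1+M_2/2)p_yp_z/i\omega$ agrees with Eq. (11).

### Surface term

Within a ballistic length of the surface, the $s$ waves may be taken as uniform. They produce a second-order density $p_1p_2X_l$, but no second-order current along $x$, by the mirror symmetry $x\to-x$. Hence $T_{\rm surf}=p_1p_2\sigma_3S$ with

$$
S(\omega_1,\omega_2)=\sum_l u_l(\omega_3)\,X_l(\omega_1,\omega_2),\tag{12}
$$

where $u_l$ is even in frequency. Together with Eqs. (8) and (11), this gives Eq. (3).

Put $v=\partial H/\partial k_y$, $w=\partial^2H/\partial k_y^2$ and $\int_k=2\int d^2k/(2\pi)^2$. Second-order perturbation theory gives

$$
X_l=\int_k\int\frac{d\eta}{2\pi i}\,\mathrm{tr}\left[G_{12}wG+G_{12}vG_1vG+G_{12}vG_2vG\right]_{ll}.\tag{13}
$$

Here $G_j=G(\eta+\omega_j)$, $G_{12}=G(\eta+\omega_1+\omega_2)$, and the trace is over bands. The contour is $\eta=\varepsilon_F+re^{i\vartheta}$ with $r$ real. It is parallel to all the frequencies, so closing it to the left selects exactly the occupied poles of every factor.

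If $v$ and $w$ commute with $H$, the poles of each term all lie on one side of the contour, and $X_l=0$. This holds for $W=0$, which proves (a). It also holds for a single separable band, $\varepsilon=\varepsilon_\parallel(\mathbf k)+\varepsilon_\perp(k_z)$, with any $\mathbf k$-independent $W$.

### Polarization law

For $|\omega|\ll\omega_p\cos\theta$, all $\kappa_j$ equal $\kappa=\omega_p/c$, and $\sigma_j=Dp_{jx}\sin\theta/c\kappa$ for a $p$ wave. For three $p$ waves we split each into its $x$ and $z$ parts. In units of $p_{1x}p_{2x}\sigma_3$, the contributions to $T$ are as follows.

- Three $x$ parts give $M_0/D$, by Eq. (10).
- A $z$ part from wave 3 gives $[2M_1-M_2\,\omega_3(1/\omega_1+1/\omega_2)]/3D+S(\omega_1,\omega_2)$. The sum over the three placements of the $z$ part is $(2M_1+M_2)/D+S(\omega,\omega)+2S(\omega,-2\omega)$.
- Two $z$ parts vanish at zero parallel wave vector by mirror symmetry, and are of higher order.

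These terms add up to $(d-2b+\zeta)/m$. The term with three $z$ parts defines $\tilde a$: we write it as $16\pi^2e^4\tilde a\,\sigma_1\sigma_2\sigma_3/m\omega_p^2$.

In the same limit, the Fresnel formulas give for the incident wave

$$
|p_y|=\frac{2eE_0}{\omega_p}\cos\theta\sin\varphi,\qquad
|p_x|=\frac{2eE_0}{\omega_p}\cos\varphi,\qquad
|\sigma|=\frac{E_0}{2\pi e}\sin\theta\cos\varphi,
$$

with $p_x^2$, $p_y^2$ and $\sigma^2$ positive. The same expressions with $E_0=1$ hold for the unit wave from the detector. Inserting them in the reflected amplitude gives Eq. (1).

### Bounds on the Green function

For $\xi=(\lambda+\lambda^{-1})/2$ with $|\lambda|\le1$,

$$
(\xi-K)^{-1}_{ll'}=2\lambda^{|l-l'|+1}\,\frac{1-\lambda^{2\min(l,l')}}{1-\lambda^2}.\tag{14}
$$

Expand $G^0$ in partial fractions near $\varepsilon_F$. By (R), each root on or near $[-1,1]$ gives one term of the form (14), with $|\mathrm{Im}\,\xi|$ comparable to $|\mathrm{Im}\,\eta|$. The remainder is analytic in $\eta$ and decays exponentially in $|l-l'|$.

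We also have $G=G^0+G^0W(1-G^0W)^{-1}G^0$, and the inverse is bounded by (R). Away from $\varepsilon_F$, the resolvent of a banded matrix decays exponentially in $|l-l'|$ [12]. Along the whole contour, therefore,

$$
|G_{ll'}|\le\frac{C\min(l,l')}{1+|r|}\,e^{-c_0\min(|r|,1)|l-l'|}.\tag{15}
$$

For fixed $l,l'$, the element $G_{ll'}$ may jump at $r=0$. Elsewhere its derivative is $O(|r|^{-1/2})$ near $r=0$ and is integrable, since $\lambda(\xi)$ has only square-root branch points.

By compactness, these bounds are uniform on a neighbourhood of the momenta that have channels. At other momenta, we move the point where the contour crosses the real axis into a gap of $H(\mathbf k)$, without changing the occupied states. The same bounds then hold, even when a surface band crosses $\varepsilon_F$.

### One channel: derivation of (b)

Call an operator *local* if its elements decay faster than any power of $|l-l'|$. Call it *confined* if they decay faster than any power of $l+l'$. For smooth $\Psi$, the operator $\Psi(H)$ is local and $\Psi(H)-\Psi(H_0)$ is confined. This follows from the Fourier representation of $\Psi$, Duhamel's formula, and the finite propagation speed of $e^{iHt}$.

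The bulk velocity $V=\partial H_0/\partial k_y$ commutes with $H_0$. With one channel, the energy determines $(\nu,\xi)$ in an interval around $\varepsilon_F$. In that interval, $V$ is therefore a smooth function $\Psi_v$ of the energy. If there is no channel, we take $\Psi_v=0$.

The difference $V-\Psi_v(H_0)$ vanishes in the interval. Choose a smooth function $\Theta$ that is zero near the crossing point of the contour and equals one outside the interval. Then

$$
v=\Psi_v(H)+B_v+Y_v,\qquad B_v=\Theta(H)\,[V-\Psi_v(H_0)]\,\Theta(H),\tag{16}
$$

with $Y_v$ confined. Likewise $w=\Psi_w(H)+B_w+Y_w$. Finitely many such choices cover the Brillouin zone. Inserting these forms in Eq. (13) gives four kinds of terms.

*1. Terms with only $\Psi$ vertices* vanish, because all their factors commute.

*2. Terms containing a $B$.* Every Green function next to $B$, or joined to it through $\Psi(H)$, is multiplied by $\Theta(H)$. The product is local and is analytic in the frequencies near zero.

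If the term also contains $Y_v$, one of its outer indices is tied to $Y_v$ by local operators. If it does not, it differs by a confined operator from the same term for $H_0$, whose integral vanishes. In both cases its contribution to $X_l$ decays faster than any power of $l$ and is continuous at zero frequency.

*3. Terms with only $Y$ vertices* are $G_{12}Y_wG$ and $G_{12}Y_vG_jY_vG$.

*4. Mixed terms* contain $\Psi_v$ and $Y_v$. Let $\Psi_v$ act at $\omega_1$ and $Y_v$ at $\omega_2$, and put $\omega_{12}=\omega_1+\omega_2$. Between energies $E$ and $E'=E-\Delta$, with occupations $f$, the density matrix is

$$
\frac{[\Psi_v(E)-\Psi_v(E')]\,[f(E')-f(E)]}{(\omega_{12}-\Delta)(\omega_2-\Delta)}\,(Y_v)_{EE'} .
$$

Let $\tilde Y$ be the derivative of $\Psi_v(H+sY_v)$ at $s=0$. It is confined, and its elements are $(Y_v)_{EE'}[\Psi_v(E)-\Psi_v(E')]/\Delta$. Now use

$$
\frac{\Delta}{(\omega_{12}-\Delta)(\omega_2-\Delta)}=\frac1{\omega_1}\left[\frac{\omega_2}{\omega_2-\Delta}-\frac{\omega_{12}}{\omega_{12}-\Delta}\right].
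$$

The mixed term becomes

$$
\frac{\omega_2L(\omega_2)-\omega_{12}L(\omega_{12})}{\omega_1}\,\tilde Y,\qquad
L(\omega)Y=\int\frac{d\eta}{2\pi i}\,G(\eta+\omega)\,Y\,G(\eta).\tag{17}
$$

There is a second such term with $1\leftrightarrow2$.

Terms 3 and 4 now contain only confined vertices. In both cases (i) and (ii), the arguments of their two outer Green functions differ by at least $|\omega|$. We apply Eq. (15), treating vertex indices above $l/2$ separately, and integrate over $r$. The result is

$$
|X_l|\le C\left(l^{-1}e^{-c_1|\omega|l}+l^{-3}\right).\tag{18}
$$

At fixed $l$, dominated convergence lets us set the frequencies to zero inside the integrals. The two coefficients in Eq. (17) are bounded and add up to $-1$. Each mixed term therefore tends to $-L(0)\tilde Y$, whatever the ratio of the frequencies.

Thus $X_l$ has the same limit $X_l^0$ in cases (i) and (ii). Rotating the contour to the vertical shows that this limit is real.

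Finally, Eqs. (7) and (18) give

$$
\sum_l|u_l-u_l^0|\,|X_l|=O\!\left(|\omega|^\epsilon\ln\frac1{|\omega|}\right),\qquad |u_l^0X_l|\le Cl^{-1-\epsilon}.
$$

Both surface terms consequently tend to $S_0=\sum_lu_l^0X_l^0$. Subtracting the two formulas in Eq. (3) proves Eq. (4).

### Several channels: derivation of (c)

The matrices $H_0(\mathbf k)$ at different $\mathbf k$ commute. We can therefore remove the field from $H_0$ by a transformation of Kramers–Henneberger type [13],

$$
\exp\, i\!\int^t\![H_0(\mathbf k+\mathbf p)-H_0(\mathbf k)]\,dt'
=\exp\, i\left[VQ+\tfrac12\,\partial_{k_y}\!V\!\int^t\! p^2\,dt'+\dots\right],\qquad \dot Q=p .
$$

It acts on $W(\mathbf k+\mathbf p)$ and on the projector onto layer $l$. At each order in the field, both remain operators on finitely many layers.

A constant exponent is merely a change of basis. The terms of order $1/\omega$ in $X_l$ are therefore multiplied by continuous response functions that vanish at zero frequency. This leaves

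$$
X_l=-\frac{\Lambda_l(\omega_1,\omega_2)}{\omega_1\omega_2}+o(1/\omega),\tag{19}
$$

where $\Lambda_l$ is the response to $Q_1Q_2$. For the same reason, $\Lambda_l=0$ when $\omega_1=0$ or $\omega_2=0$.

$\Lambda_l$ is an integral of products of shifted functions $G_{l'l''}$. Each has one jump and otherwise an integrable derivative. To first order in the frequencies, $\Lambda_l$ is therefore linear within each of the six sectors bounded by the lines $\omega_1=0$, $\omega_2=0$ and $\omega_3=0$.

Case (i) lies in a sector bounded by $\omega_1=0$ and $\omega_2=0$. There $\Lambda_l=o(\omega)$.

Case (ii) lies in a sector bounded by $\omega_1=0$ and $\omega_3=0$. On $\omega_3=0$, $\Lambda_l$ is the derivative, with respect to a static potential $U_l$ on layer $l$, of the linear response of $\Phi=i[V,H]$ to $Q$. That response is $-i\omega_1\Gamma+o(\omega_1)$, with the standard friction coefficient [14]

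$$
\Gamma=\pi\!\int_k\mathrm{Tr}\left[\Phi\,\delta(\varepsilon_F-H)\right]^2
=\frac1{4\pi}\int_k\sum_{\mu\mu'}|\mathcal R_{\mu\mu'}|^2\,(v_{y\mu}-v_{y\mu'})^2 .\tag{20}
$$

Here $\mathcal R$ is the matrix of reflection amplitudes between channels $\mu,\mu'$. The remainder is uniform for small complex $U_l$, so it may be differentiated.

Linearity in the sector gives $\Lambda_l(\omega,-2\omega)=-i\omega\,\partial\Gamma/\partial U_l+o(\omega)$. For every layer, therefore,

$$
\omega X_l(\omega,\omega)\to0,\qquad \omega X_l(\omega,-2\omega)\to-\frac i2\,\frac{\partial\Gamma}{\partial U_l}.\tag{21}
$$

Summing over finitely many layers with weights $u_l\to u_l^0$ gives Eq. (5), with $\partial\Gamma/\partial\sigma=\sum_lu_l^0\,\partial\Gamma/\partial U_l$.

## III. Results and Discussion

First, consider a single $s$ band on the bcc lattice with lattice constant $a_0$. Write $c_\alpha=\cos(k_\alpha a_0/2)$ and $s_\alpha=\sin(k_\alpha a_0/2)$, so that $\varepsilon=-8t_0c_xc_yc_z$. For $-8t_0<\varepsilon_F<0$ there is at most one channel, and it is a simple root.

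Since $\varepsilon_{xx}=\varepsilon_{yy}=-a_0^2\varepsilon/4$, Eq. (2) gives

$$
\frac{mM_0}{D}=\frac{mM_1}{D}=A\equiv-\frac{ma_0^2\varepsilon_F}{4},\qquad
\frac{M_2}{M_1}=-\tau,\qquad
\tau=\frac{\langle c_x^2s_y^2s_z^2\rangle}{\langle c_x^2c_y^2s_z^2\rangle}.\tag{22}
$$

Table I compares the ideal surface of this metal with jellium.

**Table I.** Coefficients in Eq. (1), and the resulting ratio of $p$-SH yields near normal incidence.

| | $d$ | $-b$ | $d-2b+\zeta$ | $I_s/I_p$ for $\theta\to0$ |
|---|---|---|---|---|
| jellium | $1$ | $1$ | $3$ | $1/9$ |
| bcc $s$ band | $A(1-2\tau)$ | $A(1-\tau/2)$ | $A(3-\tau)$ | $(1-2\tau)^2/(3-\tau)^2$ |

The parameter $\tau$ is continuous in $\varepsilon_F$ and vanishes at the band bottom. After integration over $k_z$, its numerator and denominator become integrals of $|c_xs_z/c_y|\,s_y^2$ and $|c_xc_ys_z|$ over the region $|c_xc_y|>|\varepsilon_F|/8t_0$. At half filling the first diverges and the second stays finite.

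Thus $\tau$ takes every positive value, and **a pure $s$ band produces every value of $I_s/I_p$ between zero and infinity**. The criterion of Ref. [1] is therefore not a selection rule. In the intraband regime, orbital character matters only through the dispersion and the surface Hamiltonian.

The ratio $\chi_{zxx}/\chi_{xzx}$ needs similar care. By Eq. (9) it equals $d/[2b\,n^2(2\omega)]$, so it contains a large linear optical factor even for free electrons.

Second, the cancellation in Eq. (4) is not empty. Add a weak $\mathbf k$-independent surface potential $W$ to the bcc band. With $t_\perp=-8t_0c_xc_y$ and primes denoting $\partial/\partial k_y$, the decomposition (16) can be taken as

$$
\Psi_v=\frac{t_\perp'}{t_\perp}H,\qquad Y_v=-\frac{t_\perp'}{t_\perp}W,\qquad Y_w=-\frac{t_\perp''}{t_\perp}W .
$$

It follows that

$$
X_l^0=\frac{a_0^2}{4}\int_k\left(1+2\tan^2\frac{k_ya_0}{2}\right)[L(0)W]_{ll}+O(W^2).\tag{23}
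$$

The static response $L(0)$ is negative, so $S_0\ne0$ when $W$ is a small multiple of the suitably truncated screening profile $u^0$. This is the potential produced by charging an electrode.

We therefore predict that charging shifts $d$ and $-b$ by equal amounts, while $b+d=-\frac32A\tau$ stays fixed. The same invariance holds for any ordered overlayer described by a $W$ that satisfies (R) and (L).

Equation (4) can be tested with one beam and calibrated intensities. Because $b$ and $d$ become real, one of the two signs gives

$$
\left|\sqrt{I_s(p\text{-SH})}\pm\sqrt{I_{45^\circ}(s\text{-SH})}\right|\;\longrightarrow\;\sqrt{I_0}\,\cos^2\theta\;\frac{3m|M_2|}{2D}.\tag{24}
$$

The right side vanishes for parabolic or separable bands, and the two yields are then equal for every admissible surface. Otherwise it is a lower bound on the sum of the two amplitudes, which no such surface can remove.

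This is consistent with Ref. [7], because $M_1/D$ and $S_0$ still occur only as a sum. The separated quantity $M_2$ controls the $(\mathbf E\cdot\nabla)\mathbf E$ term in Eq. (10), which is usually reached with two noncollinear beams [15].

Third, the single-channel condition cannot be dropped. Take two bcc bands with centres $e_1\ne e_2$, both crossing $\varepsilon_F$, mixed in the first layer by a weak amplitude $t_{12}$. With surface densities of states $\rho_\nu$,

$$
\Gamma\simeq2\pi t_{12}^2\int_k\rho_1\rho_2\,(v_{y1}-v_{y2})^2 .
$$

By Eq. (14), differentiating with respect to $U_1$ inserts the factor $4\sum_\nu(\varepsilon_F-e_\nu)/t_{\perp\nu}^2$ in the integrand. The derivative is nonzero when both centres lie on the same side of $\varepsilon_F$.

Whenever $\partial\Gamma/\partial\sigma\ne0$, Eq. (5) gives $I_s(p\text{-SH})/I_{45^\circ}(s\text{-SH})\to0$. Interchannel scattering, such as $s$–$d$ scattering at a transition-metal surface, thus leaves a distinct mark on the frequency dependence. The mechanism is related to the surface photogalvanic effect [16].

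The theory has four limitations.

- It requires frequencies above the collision rate and above $v_F\omega_p/c$, with $2\omega$ well below the bulk interband onset. The visible-light data discussed in Ref. [1] lie outside this range, and we have not fitted them.
- Condition (L) is assumed.
- For several channels, we have not bounded the contribution of the distant tail of the screened potential. Equation (21) does not need that restriction, but Eq. (5) does.
- Real Fermi surfaces, for example near the necks of the noble metals, may violate (R) or have two channels in part of the zone. Since $X_l$ is an integral over $\mathbf k$, any departure from Eq. (4) comes from that part alone.

In summary, Eqs. (1) and (3) replace the qualitative $s$-versus-$d$ inequalities by explicit formulas and extend the jellium values of $b$ and $d$ to crystalline bands. For one reflection channel, the polarization dependence contains a bulk Fermi-surface average that is unaffected by the surface. For several channels, it reveals how the surface friction depends on charge.

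## References

[1] W. Hübner, K. H. Bennemann, and K. Böhmer, Phys. Rev. B **50**, 17597 (1994); arXiv:cond-mat/9408012.

[2] J. Rudnick and E. A. Stern, Phys. Rev. B **4**, 4274 (1971).

[3] J. E. Sipe, V. C. Y. So, M. Fukui, and G. I. Stegeman, Phys. Rev. B **21**, 4389 (1980); M. Corvi and W. L. Schaich, Phys. Rev. B **33**, 3688 (1986).

[4] M. Weber and A. Liebsch, Phys. Rev. B **35**, 7411 (1987); A. Liebsch and W. L. Schaich, Phys. Rev. B **40**, 5401 (1989).

[5] B. S. Mendoza and W. L. Mochán, Phys. Rev. B **53**, 4999 (1996); B. Busson and L. Dalstein, arXiv:1905.06026.

[6] A. V. Petukhov and A. Liebsch, Surf. Sci. **294**, 381 (1993); H. Ishida and A. Liebsch, Phys. Rev. B **50**, 4834 (1994); T. A. Luce and K. H. Bennemann, Phys. Rev. B **58**, 15821 (1998).

[7] J. E. Sipe, V. Mizrahi, and G. I. Stegeman, Phys. Rev. B **35**, 9091 (1987).

[8] I. Sodemann and L. Fu, Phys. Rev. Lett. **115**, 216806 (2015); R. Resta, Phys. Rev. Research **4**, 033002 (2022).

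[9] G. Senatore and K. R. Subbaswamy, Phys. Rev. A **35**, 2440 (1987).

[10] J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. **127**, 1918 (1962).

[11] The kinetic approach to SHG in metals goes back to S. S. Jha, Phys. Rev. **140**, A2020 (1965).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968).

[14] For the scattering form of electronic friction, see N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen, Phys. Rev. Lett. **107**, 036804 (2011).

[15] F. X. Wang *et al.*, Phys. Rev. B **80**, 233402 (2009).

[16] V. L. Gurevich and R. Laiho, Phys. Rev. B **48**, 8307 (1993).
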